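\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{\bf Ma\~n\'e's Conjecture Fails for Sub-Riemannian Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\~n\'e conjectured that, after a generic potential is added, the
action-minimizing measure of a convex Lagrangian is carried by a periodic
orbit or a rest point. We prove that the sub-Riemannian version of this
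statement is false. For every $k>1$, $n\ge5$ and $2\le r\le n-3$, we construct
a real-analytic bracket-generating distribution of rank $r$ on $\T^n$ and a
real-analytic Lagrangian on it, quadratic in the velocity, with the following
property. For all $C^k$-small potentials and one-forms, the Aubry set is one
and the same two-torus, and the minimizing orbits wind around it with slope
$\sqrt2$. The torus does not survive $C^1$-small potentials. For an open set
of potentials, there is no Lipschitz critical subsolution, and the minimizing
orbits are not projections of Hamiltonian trajectories. We also obtain an open
set of conformal sub-Riemannian metrics whose stable norm has a vertex in a
fixed irrational direction.

\vspace{0.25cm}
\noindent\textbf{Key words:} Aubry--Mather theory; Ma\~n\'e's conjecture;
closed measures; sub-Riemannian geometry; singular minimizers; critical
subsolutions; stable norm.\\
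\noindent\textbf{2020 AMS:} 37J51; 53C17; 49L25; 37C20.
\end{abstract}

\section{Introduction}

The Mather measures of a Lagrangian $L$ are the closed measures of least mean
action. They describe the cheapest way to keep the system running forever, and
they are dual to the subsolutions of the critical equation
\[
H(x,Dw)=\alpha(L).
\]
For Tonelli Lagrangians they were introduced by Mather \cite{Mather}.
Ma\~n\'e \cite{Mane} proved that $L-V$ has a single Mather measure for a
generic potential $V$. His conjecture is that this measure is generically
carried by a periodic orbit or a rest point.

Figalli and Rifford \cite{FR1,FR2} developed closing techniques for Aubry sets
in the $C^2$ topology. On surfaces, Contreras, Figalli and Rifford \cite{CFR}
proved generic hyperbolicity, and Contreras \cite{ContrerasSurf} proved the
$C^2$ conjecture. The parallel conjecture in ergodic optimization \cite{YH}
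was established for Lipschitz functions over expanding maps in
\cite{ContrerasGround}. In the other direction, Huang, Jenkinson, Xu and Zhang
\cite{HJXZ1,HJXZ2} found shift spaces on which it fails. In \cite{HJXZ2}, a
Sturmian measure is optimal for an open set of functions.

Ergodic problems and weak KAM theory have also been developed for systems whose
velocity is confined to a bracket-generating distribution; see Gomes
\cite{Gomes}, Agrachev and Lee \cite{AL}, and Cannarsa and Mendico \cite{CM}.
Such a system is controllable, so an orbit that almost returns can be closed at
a small cost. Ma\~n\'e's question therefore has a direct counterpart: is the
optimal long-run regime periodic for a generic potential? We know of no earlier
proof or counterexample in this setting, and we show here that the answer is
negative.

The smallest example lives on $\T^5$, with coordinates
$(\theta_1,\theta_2,y,p,z)$. The admissible velocities are $u_1X_1+u_2X_2$,
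where
\[
X_1=\partial_{\theta_1}+(\sqrt2+\sin^4y)\,\partial_{\theta_2}
+\sin p\,\partial_y+(4-2\cos y-2\cos z)\,\partial_p,
\qquad X_2=\partial_z,
\]
and the Lagrangian is
\[
L=\tfrac12(u_1^2+u_2^2)-u_1+6-2\cos y-2\cos p-2\cos z .
\]
The field $X_1$ is tangent to the torus $Z=\{y=p=z=0\}$ and induces on it the
linear flow of slope $\sqrt2$. Our main estimate says that, for every
$C^2$-small potential $V$ and every closed measure $\mu$,
\[
\int(L-V)\,d\mu+\alpha(L-V)\ \ge\ \kappa\int\operatorname{dist}(x,Z)\,d\mu ,
\]
with $\kappa>0$ independent of $V$ and $\mu$. Thus the action grows linearly
away from $Z$, although all the data are analytic. A small potential changes
the speed of the minimizing orbits, but it can neither move them nor change
their slope. With a higher power of $\sin y$, the same holds in $C^k$ for any
given $k>1$.

The proof has two ingredients. The first is the sign of the coefficient of
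$\partial_p$. A one-sided quadratic drift is a classical obstruction to local
controllability \cite{BM}. It also underlies the rigid curves of Bryant and Hsu
\cite{BH} and the abnormal minimizers of Montgomery \cite{Montgomery} and of
Liu and Sussmann \cite{LS}. Those results on rigidity and minimality concern
curves with fixed endpoints. A closed measure has no endpoints, and it may let
the drift accumulate for a long time before undoing it. We prevent this by
feeding the drift back into itself, so that $\ddot y\approx y^2+z^2$ along
curves with $u_1=1$. An explicit Lyapunov function turns this feedback into the
linear bound.

The second ingredient is the small-divisor estimate of R\"ussmann
\cite{Russmann}, which makes the perturbation a coboundary on $Z$, up to a
constant. Coboundaries also play a role in the symbolic examples of
\cite{HJXZ2}.

The example shows that other parts of the Tonelli theory fail on open sets of
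potentials. There is no Lipschitz critical subsolution, in contrast with the
theorems of Fathi and Siconolfi \cite{FS} and Bernard \cite{Bernard}. The
Mather orbits do not lift to the Hamiltonian flow. We also obtain a lower bound
for the approximation of the critical value by closed curves, and a persistent
irrational vertex of the stable norm.

Our result does not decide the conjecture for Tonelli Lagrangians. As in
Ma\~n\'e's formulation, the system is fixed and the cost is perturbed; we do
not claim stability under perturbations of the distribution.

Section~2 fixes the terminology, and Section~3 presents the model. The
Lyapunov function is built in Section~4, and the main theorem is proved in
Section~5. Section~6 contains the consequences and shows that the torus can be
destroyed in $C^1$.

\section{Preliminaries on sub-Riemannian Mather measures}

Let $\T:=\R/2\pi\Z$ and $M:=\T^n$. Let $X_1,\dots,X_r$ be smooth vector fields
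on $M$, linearly independent at each point. We assume that they are
\emph{bracket generating}: together with their iterated brackets, they span
every tangent space. For $w\in C^1(M)$ we write
$Xw:=(X_1w,\dots,X_rw)$.

A curve $\gamma$ is \emph{horizontal} if
$\dot\gamma=\sum_iu_iX_i(\gamma)$ for a square integrable control $u$. By the
Chow--Rashevskii theorem \cite{ABB}, any two points are joined by a horizontal
curve with $|u|=1$. Its duration can be taken uniformly bounded, and tending to
zero with the distance between the points.

We consider Lagrangians and Hamiltonians on $M\times\R^r$ of the form
\[
L(x,u)=\tfrac12|u|^2-B(x)\cdot u-G(x),
\qquad
H(x,P)=\tfrac12|P+B(x)|^2+G(x),
\]
with $B$ and $G$ continuous. They are related by
\begin{equation}\label{eq:fenchel}
L(x,u)+H(x,P)-P\cdot u=\tfrac12|u-P-B(x)|^2 .
\end{equation}

\begin{definition}
A probability measure $\mu$ on $M\times\R^r$ with $\int|u|^2\,d\mu<\infty$ is
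\emph{closed} if
\[
\int u\cdot Xw(x)\,d\mu(x,u)=0\qquad\text{for all }w\in C^1(M).
\]
The \emph{critical value} is
$\alpha(L):=-\inf\{\int L\,d\mu:\mu\text{ closed}\}$. A closed measure
attaining the infimum is a \emph{Mather measure}.
\end{definition}

Averaging $(\gamma,u)$ over one period of a closed horizontal curve gives a
closed measure. We call such measures \emph{periodic}; constant curves are
allowed. In particular, $\int(L+\alpha(L))\,dt\ge0$ along every closed
horizontal curve. The \emph{Aubry set} is the set of points $x$ for which the
infimum of this integral, over closed horizontal curves through $x$ of period
at least one, is zero.

The sub-Riemannian form of Ma\~n\'e's conjecture in class $C^k$ asserts that,
for every such system with smooth data, $L-V$ has a periodic Mather measure for
all $V$ in a residual subset of $C^k(M)$. For non-integer $k$, we use the usual
H\"older spaces.

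\section{A Distribution with a Rigid Invariant Torus}

Fix $n\ge5$, $2\le r\le n-3$ and $k\in(1,2)$. Larger values of $k$ will follow,
since the corresponding topologies are finer. Fix also an integer
\begin{equation}\label{eq:N}
N\ge1+\frac{2}{k-1}.
\end{equation}
The letters $c$ and $C$ denote positive constants depending only on $n,r,k,N$,
unless otherwise stated.

Write $x=(\theta,y,p,z)\in\T^2\times\T\times\T\times\T^{n-4}$, and put
\[
F:=2(1-\cos y)+\sum_{i=1}^{n-4}2(1-\cos z_i),
\qquad
U:=F+2(1-\cos p).
\]
Let $\omega:=(1,\sqrt2)$ and
$\partial_\omega:=\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$. Define
\begin{equation}\label{eq:fields}
\begin{aligned}
X_1&:=\partial_\omega+\sin^Ny\,\partial_{\theta_2}
+\sin p\,\partial_y+F\,\partial_p
+\sum_{i=r}^{n-4}\sin^{N+i}y\,\partial_{z_i},\\
X_{i+1}&:=\partial_{z_i},\qquad 1\le i\le r-1 .
\end{aligned}
\end{equation}
The sum is empty when $r=n-3$. These fields are real-analytic and everywhere
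linearly independent. The example of the Introduction has $n=5$, $r=2$,
$k=5/3$ and $N=4$.

\begin{lemma}\label{lem:brackets}
The fields \eqref{eq:fields} are bracket generating.
\end{lemma}

\begin{proof}
Let $\mathfrak L$ be the $C^\infty(M)$-module generated by the fields and their
iterated brackets. It is closed under brackets.

Bracketing $X_1$ once and twice with $\partial_{z_1}$ gives
$2\sin z_1\,\partial_p$ and $2\cos z_1\,\partial_p$. Hence
$\partial_p\in\mathfrak L$. Bracketing $X_1$ once and twice with $\partial_p$
gives $\cos p\,\partial_y$ and $-\sin p\,\partial_y$. Hence
$\partial_y\in\mathfrak L$.

Now bracket $X_1$ with $\partial_y$ a total of $j\ge1$ times. Modulo
$\partial_p$, the result is the $j$-th derivative in $y$ of
\[
\sin^Ny\,\partial_{\theta_2}+\sum_{i=r}^{n-4}\sin^{N+i}y\,\partial_{z_i}.
\]
The coefficients are analytic, and no nontrivial linear combination of them is
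constant. So at every point these derivatives span
$\partial_{\theta_2},\partial_{z_r},\dots,\partial_{z_{n-4}}$. Finally, $X_1$
supplies the direction $\partial_{\theta_1}$.
\end{proof}

For $V:M\to\R$ and $b:M\to\R^r$, set
\begin{equation}\label{eq:lagrangian}
\begin{aligned}
L_{V,b}(x,u)&:=\tfrac12|u|^2-(e_1+b(x))\cdot u+U(x)-V(x),\\
H_{V,b}(x,P)&:=\tfrac12|P+e_1+b(x)|^2-U(x)+V(x),
\end{aligned}
\end{equation}
where $e_1=(1,0,\dots,0)$. The term $e_1\cdot u$ is the closed form $d\theta_1$
evaluated on the velocity. The term $b\cdot u$ represents an arbitrary
one-form, so it includes changes of the cohomology class.

Let
\[
Z:=\{y=0,\ p=0,\ z=0\}\simeq\T^2,
\qquad
d(x):=\operatorname{dist}(x,Z),
\]
with the flat distance, and let $d\theta$ be the normalized Haar measure of
$Z$. On $Z$ we have $X_1=\partial_\omega$ and $U=0$.

If $\|V\|_\infty+\|b\|_\infty$ is small, there is a unique number $E=E(V,b)$,
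close to $1/2$, such that
\begin{equation}\label{eq:energy}
\int_Za\,d\theta=\int_Z(1+b_1)\,d\theta,
\qquad\text{where }a:=\sqrt{2(E-V|_Z)} .
\end{equation}
We may assume $1/2\le a\le2$. The function
\[
g:=a-1-b_1|_Z
\]
has zero mean. Let $\mu_{V,b}$ be the image of the probability measure
proportional to $a^{-1}d\theta$ under the map
$\theta\mapsto(\theta,a(\theta)e_1)\in Z\times\R^r$. It is closed, because
$\int_Z\partial_\omega w\,d\theta=0$ for every $w\in C^1(M)$.

\begin{lemma}\label{lem:torus}
Every closed measure $\mu$ carried by $Z\times\R^r$ satisfies
$\int L_{V,b}\,d\mu\ge-E$. Equality holds if and only if $\mu=\mu_{V,b}$.
\end{lemma}

\begin{proof}
Testing closedness with $f(\theta)\sin z_i$ gives $\int fu_{i+1}\,d\mu=0$ for
$1\le i\le r-1$. Testing with $e^{\mathrm i\ell\cdot\theta}$, where
$\ell\in\Z^2\setminus\{0\}$, gives
$\int e^{\mathrm i\ell\cdot\theta}u_1\,d\mu=0$, since $\ell\cdot\omega\ne0$.
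By density, there is $m\in\R$ such that, for every continuous $f$,
\begin{equation}\label{eq:flux}
\int fu_1\,d\mu=m\int_Zf\,d\theta,
\qquad
\int fu_i\,d\mu=0\quad(i\ge2).
\end{equation}
On $Z\times\R^r$ we have
\begin{equation}\label{eq:onZ}
L_{V,b}+E=\tfrac12|u-ae_1|^2+g\,u_1-\sum_{i\ge2}b_iu_i .
\end{equation}
By \eqref{eq:flux}, the last two terms have zero integral. This proves the
inequality. Equality means $u=ae_1$ almost everywhere. In that case
\eqref{eq:flux} shows that the marginal of $\mu$ on $Z$ is
$m\,a^{-1}d\theta$.
\end{proof}

\section{A Lyapunov Function Near the Torus}

We now build a function that increases along $X_1$, up to an arbitrarily small
error, at a rate at least proportional to the distance from $Z$. Its
horizontal derivatives stay bounded as the error tends to zero.

\begin{proposition}\label{prop:lyapunov}
There are $\sigma_0,c,C>0$ with the following property. For every
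$\eta\in(0,1)$ there are smooth functions $W$ and $S$ on $\{d<3\sigma_0\}$ such
that
\begin{equation}\label{eq:lyapunov}
c\,d\le S\le C,
\qquad
|XW|\le CS,
\qquad
X_1W\ge cS-C\eta .
\end{equation}
\end{proposition}

\begin{proof}
We first work in $\{d<1\}$, where $y,p,z$ are real coordinates and
\[
\tfrac12(y^2+|z|^2)\le F\le y^2+|z|^2,
\qquad
\tfrac12p^2\le p\sin p\le p^2 .
\]
Define
\[
Q:=y^2+|z|^4+\eta^2,
\qquad
\rho:=\Bigl(p^2+\tfrac1{12}Q^{3/2}\Bigr)^{1/3},
\qquad
S:=\frac F\rho+\rho .
\]
These functions are smooth, since $Q>0$. We shall repeatedly use
\begin{equation}\label{eq:basic}
p^2\le\rho^3,
\qquad
|y|,\ |z|^2,\ \eta\ \le\ Q^{1/2}\le C\rho,
\qquad
Q\le2F+\eta^2 .
\end{equation}
In particular, $\eta^2/\rho\le C\eta\le CS$.

\emph{Step 1: the size of $S$.}
By \eqref{eq:basic} we have $F\le C\rho$, and $\rho$ is bounded. Hence
$S\le C$. Moreover, $S\ge2\sqrt F$ and $S\ge\rho\ge|p|^{2/3}\ge|p|$, so
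$S\ge c\,d$. Finally,
\[
\rho=\frac{p^2}{\rho^2}+\frac{Q^{3/2}}{12\rho^2}
\le\frac{p^2}{\rho^2}+C\,\frac Q\rho,
\]
and therefore
\begin{equation}\label{eq:Supper}
S\le C\Bigl(\frac F\rho+\frac{p^2}{\rho^2}+\eta\Bigr).
\end{equation}

\emph{Step 2: the derivative along the drift.}
Let $Y:=\sin p\,\partial_y+F\,\partial_p$. Differentiating $\rho^3$ gives
\begin{equation}\label{eq:drho}
\partial_p\rho=\frac{2p}{3\rho^2},
\qquad
\partial_y\rho=\frac{Q^{1/2}y}{12\rho^2},
\qquad
\nabla_z\rho=\frac{Q^{1/2}|z|^2z}{6\rho^2}.
\end{equation}
Hence
\[
|Y\rho|\le\Bigl(\frac Q{12}+\frac{2F}3\Bigr)\frac{|p|}{\rho^2}
\le\Bigl(\frac56F+\eta^2\Bigr)\frac{|p|}{\rho^2}.
\]
Since $p^2\le\rho^3$, it follows that
\begin{equation}\label{eq:Yrho}
\frac{|p\,Y\rho|}{\rho^2}\le\frac56\,\frac F\rho+C\eta .
\end{equation}

Consider the two functions $W_0:=p/\rho$ and $W_1:=yp/\rho^2$. By
\eqref{eq:Yrho},
\[
YW_0=\frac F\rho-\frac{p\,Y\rho}{\rho^2}\ge\frac16\,\frac F\rho-C\eta .
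\]
Since $|y|/\rho\le C$, there is a constant $C_1\ge1$ such that
\[
YW_1=\frac{p\sin p}{\rho^2}
+\frac y\rho\Bigl(\frac F\rho-\frac{2p\,Y\rho}{\rho^2}\Bigr)
\ge\frac{p^2}{2\rho^2}-C_1\frac F\rho-C\eta .
\]
Set
\[
W:=W_0+\frac{W_1}{12C_1}.
\]
The two inequalities and \eqref{eq:Supper} give $YW\ge cS-C\eta$. The same
formulas, together with $p^2/\rho^2\le\rho$, give $|YW|\le CS$.

\emph{Step 3: the remaining derivatives.}
The function $W$ does not depend on $\theta$, and it depends on $z$ only
through $\rho$. By \eqref{eq:basic} and \eqref{eq:drho},
\[
|\nabla_zW|
\le\Bigl(\frac{|p|}{\rho^2}+\frac{2|y||p|}{\rho^3}\Bigr)|\nabla_z\rho|
\le\frac{C}{\rho^{1/2}}\cdot\frac{|z|^3}{\rho}
\le CS^{3/2}\le CS .
\]
This bounds $X_iW$ for $i\ge2$. It also gives $|X_1W-YW|\le C|y|S$. If
$\sigma_0$ is small, this error is absorbed by the term $cS$ of Step~2 on
$\{d<3\sigma_0\}$. None of the constants depends on $\eta$.
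\end{proof}

\begin{remark}
The exponents reflect the following balance, which is not used in the proofs.
Since $\ddot y\approx y^2+|z|^2$, a curve with $u_1=1$ stays at distance about
$h$ from $Z$ only for a time of order $h^{-1/2}$. A potential with Lipschitz
constant $\delta$ rewards this excursion by about $\delta h^{1/2}$. Meanwhile
$p$ grows by $h^{3/2}$. Undoing this growth requires running backwards, at a
cost of order $(h^{3/2})^{1/3}=h^{1/2}$. For small $\delta$, the excursion
does not pay.
\end{remark}

\section{Persistence of the Minimizing Torus}

From now on $\|V\|_{C^k}+\|b\|_{C^k}\le\delta$, with $\delta$ small. By
\eqref{eq:energy},
\[
|E-\tfrac12|+\|a-1\|_{C^k}+\|g\|_{C^k}\le C\delta .
\]
We regard $a$ and $g$ as functions on $M$ that depend only on $\theta$. Fix a
smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$.

\subsection{Approximate strict subsolutions}

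The solution of $\partial_\omega\varphi=g$ need not be Lipschitz. We extend it
to $M$ by keeping fewer frequencies as the distance from $Z$ increases.

\begin{lemma}\label{lem:extension}
For every $\eta>0$ there is $\Phi\in C^\infty(M)$ such that
\[
|X\Phi-g\,e_1|\le C\delta\,d+\eta\qquad\text{on }M .
\]
\end{lemma}

\begin{proof}
Let $g=\sum_{j\ge0}g_j$ and $\partial_\omega\varphi_j=g_j$ be as in
Lemma~\ref{lem:divisors}. Put
\[
\sigma_j:=\sigma_0\,2^{-j(k-1)/2},
\qquad
\chi_j:=\chi(d/\sigma_j).
\]
The functions $\chi_j$ are smooth, and
\[
\|g_j\|_\infty+\|\varphi_j\|_\infty\le C\delta\sigma_j^2,
\qquad
\|\nabla\varphi_j\|_\infty\le C\delta\,2^j\le C\delta\,\sigma_j^{-2/(k-1)} .
\]
Choose $J$ with $\sum_{j>J}\|g_j\|_\infty\le\eta$, and let
$\Phi:=\sum_{j\le J}\chi_j\varphi_j$. Then
\[
X\Phi=\sum_{j\le J}\chi_jg_j\,e_1
+\sin^Ny\sum_{j\le J}\chi_j\,\partial_{\theta_2}\varphi_j\,e_1
+\sum_{j\le J}\varphi_j\,X\chi_j .
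\]

Fix a point at distance $d$ from $Z$. If $d=0$, only the first sum remains and
the claim is clear. Let $d>0$. For $\sigma_j\ge d$ we have $\chi_j=1$ and
$X\chi_j=0$. Hence the first sum differs from $g\,e_1$ by at most
\[
\eta+C\delta\sum_{\sigma_j<d}\sigma_j^2\le\eta+C\delta d .
\]
Since $|X\chi_j|\le C/\sigma_j$, the third sum is at most
$C\delta\sum_{\sigma_j<d}\sigma_j\le C\delta d$. In the second term, only the
indices with $\sigma_j>d/2$ contribute. It is therefore bounded by
$C\delta\,d^{\,N-2/(k-1)}$, which is at most $C\delta d$ by \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:subsolution}
There are $\delta_0,\kappa,C_0>0$ with the following property. If
$\|V\|_{C^k}+\|b\|_{C^k}\le\delta_0$, then for every $\eta\in(0,1)$ there is
$w\in C^1(M)$ such that
\[
H_{V,b}(x,Xw)\le E-\kappa\,d+C_0\eta,
\qquad
|Xw+e_1+b|\le C_0
\qquad\text{on }M .
\]
\end{proposition}

\begin{proof}
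We first remove the components $b_2,\dots,b_r$ along $Z$. Let
\[
\Psi:=\sum_{i=1}^{r-1}b_{i+1}\sin z_i\in C^1(M).
\]
From \eqref{eq:fields} we get $X_1\Psi=O(\delta d)$, and
$X_i\Psi=b_i+O(\delta d)$ for $i\ge2$.

Take $W$ from Proposition~\ref{prop:lyapunov} and $\Phi$ from
Lemma~\ref{lem:extension}, with the same $\eta$. Let
$\chi_0=\chi(d/\sigma_0)$, and extend $\chi_0W$ by zero. By \eqref{eq:basic},
$|W|\le C\rho^{1/2}\le C$. Hence $\Gamma:=X(\chi_0W)$ satisfies
$|\Gamma|\le C$ on $M$. For $\varepsilon\in(0,1)$, to be chosen, set
\[
w:=\Phi-\Psi-\varepsilon\chi_0W .
\]
Since $1+b_1+g=a+O(\delta d)$, we have
\[
Xw+e_1+b=a\,e_1-\varepsilon\Gamma+O(\delta d+\eta).
\]
This proves the second inequality. Moreover, \eqref{eq:energy} gives
$E=\frac12a^2+V+O(\delta d)$ on $M$. Therefore
\begin{equation}\label{eq:HminusE}
H_{V,b}(x,Xw)-E
\le-\varepsilon a\,\Gamma_1+\tfrac12\varepsilon^2|\Gamma|^2-U
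+C(\delta d+\eta).
\end{equation}

On $\{d\le\sigma_0\}$ we have $\Gamma=XW$. By \eqref{eq:lyapunov},
$a\Gamma_1\ge cS-C\eta$ and $|\Gamma|^2\le CS$ there. As $U\ge0$, the
right-hand side of \eqref{eq:HminusE} is at most
\[
-(c\varepsilon-C\varepsilon^2)S+C(\delta d+\eta).
\]
On $\{d\ge\sigma_0\}$ we have $U\ge c$, and the right-hand side is at most
\[
-c+C\varepsilon+C(\delta d+\eta).
\]
Recall that $S\ge c\,d$ and that $d$ is bounded. We can therefore fix
$\varepsilon$ and $\kappa>0$, independently of $\delta$ and $\eta$, so that
both expressions are at most $-2\kappa d+C(\delta d+\eta)$. It remains to
choose $\delta_0$ with $C\delta_0\le\kappa$.
\end{proof}

\subsection{The Mather measure and the Aubry set}

\begin{theorem}\label{thm:main}
Let $n\ge5$, $2\le r\le n-3$ and $1<k<2$. Consider the bracket-generating
fields \eqref{eq:fields} and the Lagrangians \eqref{eq:lagrangian}. There are
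$\delta_0,\kappa>0$ such that, whenever
$\|V\|_{C^k}+\|b\|_{C^k}\le\delta_0$, the following hold.
\begin{itemize}
\item[(i)] The critical value of $L_{V,b}$ is $E(V,b)$, and every closed
measure $\mu$ satisfies
\[
\int L_{V,b}\,d\mu+E(V,b)\ge\kappa\int\operatorname{dist}(x,Z)\,d\mu .
\]
\item[(ii)] The only Mather measure is $\mu_{V,b}$. It is not periodic.
\item[(iii)] The Aubry set is $Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $L=L_{V,b}$. Apply \eqref{eq:fenchel} with $P=Xw$, where $w$ is given by
Proposition~\ref{prop:subsolution}. This yields
\[
L+E\ge u\cdot Xw+\kappa d+\tfrac12(|u|-C_0)_+^2-C_0\eta .
\]
Integrate against a closed measure $\mu$ and let $\eta\to0$. We obtain
\begin{equation}\label{eq:main}
\int(L+E)\,d\mu\ge\int\Bigl(\kappa\,d(x)+\tfrac12(|u|-C_0)_+^2\Bigr)\,d\mu .
\end{equation}
By Lemma~\ref{lem:torus}, $\int L\,d\mu_{V,b}=-E$. This proves (i).

By \eqref{eq:main}, every Mather measure is carried by $Z\times\R^r$. Hence it
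equals $\mu_{V,b}$, again by Lemma~\ref{lem:torus}. Its projection to $M$ has
support $Z$, which is not the image of a curve of finite length. This proves
(ii).

Let $x\notin Z$, and put $h:=d(x)/2$. Consider a closed horizontal curve
$\gamma$ of period at least one, with $\gamma(0)=x$. There is a constant $C_2$
such that $|\dot\gamma|\le C_2|u|$. Let $\tau:=\min\{1,h/(2C_0C_2)\}$.

If $d(\gamma)\ge h$ on $[0,\tau]$, then \eqref{eq:main} shows that the integral
of $L+E$ over one period is at least $\kappa h\tau$. Otherwise,
$\int_0^\tau|u|\,dt\ge h/C_2\ge2C_0\tau$. In that case \eqref{eq:main} and
Jensen's inequality give the lower bound $C_0^2\tau/2$. Thus $x$ is not in the
Aubry set.

Finally, let $x\in Z$, and follow the curve $\dot\theta=a(\theta)\omega$ from
$x$. It is horizontal, with control $ae_1$. Let $\varphi:=\sum_j\varphi_j$,
with $\varphi_j$ as in Lemma~\ref{lem:divisors}. This function is continuous
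and satisfies $\partial_\omega\varphi=g$. By \eqref{eq:onZ},
\[
\int_0^T(L+E)\,dt=\int_0^Tg\,a\,dt=\varphi(\theta(T))-\varphi(\theta(0)).
\]
The curve returns arbitrarily close to $x$ at arbitrarily large times. At such
times the integral tends to zero, and so does the cost of closing the curve.
Hence $x$ is in the Aubry set.
\end{proof}

\begin{corollary}\label{cor:mane}
The sub-Riemannian form of Ma\~n\'e's conjecture is false in class $C^k$ for
every $k\in(1,\infty]$, in every dimension $n\ge5$ and for every rank
$2\le r\le n-3$. It remains false if the cohomology class may be perturbed
together with the potential.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with an exponent $k'\in(1,2)$ such that
$k'\le k$. A $C^{k'}$-ball around $0$ contains a $C^k$-neighborhood of $0$. A
small change of cohomology class corresponds to a small $b$.
\end{proof}

\section{Consequences and the Threshold of Regularity}

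We write $L_V:=L_{V,0}$ and $H_V:=H_{V,0}$. For $b=0$, Taylor's formula in
\eqref{eq:energy} gives
\begin{equation}\label{eq:Eexpansion}
E(V,0)=\tfrac12+\int_ZV\,d\theta+O(\|V\|_\infty^2).
\end{equation}

\subsection{Subsolutions and Hamiltonian lifts}

\begin{corollary}\label{cor:subsolutions}
For $V$ in an open dense subset of the ball $\{\|V\|_{C^k}<\delta_0\}$, the
following hold.
\begin{itemize}
\item[(i)] No function $w$ that is Lipschitz for the flat metric satisfies
$H_V(x,Xw)\le\alpha(L_V)$ almost everywhere.
\item[(ii)] No complete orbit of $\dot\theta=a(\theta)\omega$ in $Z$ is the
projection of a trajectory of the Hamiltonian
$(x,\xi)\mapsto H_V(x,\xi\cdot X_1,\dots,\xi\cdot X_r)$ on $T^*M$.
\end{itemize}
\end{corollary}

\begin{proof}
Consider the condition
\[
I(V):=\int_Za^{-1}\,\partial_{z_1}V\,d\theta\ne0 .
\]
It is open. It is also dense, because adding $t\sin z_1$ to $V$ changes $I(V)$
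and leaves $a$ unchanged. We show that it implies both statements.

Suppose that $w$ is as in (i). Since $H_V$ is continuous and convex in $P$,
mollification gives smooth functions $w_m$, with uniformly bounded gradients,
such that $H_V(x,Xw_m)\le E+o(1)$. For $h\in\R$, let $x_h(\theta)$ be the point
with $y=p=0$ and $z=(h,0,\dots,0)$. At this point
$X_1=\partial_\omega+F\partial_p$, with $0\le F\le h^2$. By
\eqref{eq:fenchel},
\[
L_V(x_h,ae_1)+E\ge a\,\partial_\omega w_m(x_h)-C_wh^2-o(1),
\]
where $C_w$ depends on $w$. Integrate against $a^{-1}d\theta$ and let
$m\to\infty$. The term containing $w_m$ disappears. The integral of the
left-hand side vanishes at $h=0$, and it equals $-hI(V)+o(h)$ as $h\to0$. Thus
$-hI(V)+o(h)\ge-2C_wh^2$ for both signs of $h$, which forces $I(V)=0$.

Suppose next that an orbit in $Z$ has a Hamiltonian lift $\xi$. Then
$\xi_{z_1}=\dot z_1=0$. Since $\partial_{z_1}F$ and $\partial_{z_1}U$ vanish on
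$Z$, Hamilton's equations give $0=\dot\xi_{z_1}=-\partial_{z_1}V$ along the
orbit. The orbit is dense in $Z$, so again $I(V)=0$.
\end{proof}

\subsection{Approximation by closed curves}

In ergodic optimization over expanding maps, periodic orbits approach the
optimal value faster than any power of the period \cite{BQ}. In our example,
closing an orbit segment of $Z$ gives an error $O(1/T)$ with period at most
$T$. Since $k$ may be taken arbitrarily close to $1$, the next result shows
that no better exponent holds for all sub-Riemannian Lagrangians.

\begin{corollary}\label{cor:rate}
There is $c>0$ such that, for $T\ge1$, every closed horizontal curve of period
at most $T$ has mean $L_0$-action at least $-\alpha(L_0)+c\,T^{-k}$.
\end{corollary}

\begin{proof}
We have $\alpha(L_0)=1/2$, and we may assume that the mean action is negative.
Then the mean of $|u|$ is at most $2$, so the $\theta$-projection of the curve
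has length at most $CT$.

Divide $\T^2$ into $K^2$ equal squares. The projection meets at most $CTK$ of
them. Choose $K$ comparable to $T$ and so large that at least half of the
squares are missed. In each missed square place a negative bump, obtained by
rescaling a fixed smooth one, with height $c_1K^{-k}$. For small $c_1$, their
sum $V=V(\theta)$ satisfies $\|V\|_{C^k}\le\delta_0$. By
\eqref{eq:Eexpansion}, it also satisfies $E(V,0)\le\frac12-c\,T^{-k}$.

Since $V$ vanishes along the curve, the mean actions for $L_0$ and $L_V$ are
equal. By Theorem~\ref{thm:main}, they are at least $-E(V,0)$.
\end{proof}

\subsection{An irrational vertex of the stable norm}

For a positive function $f$ on $M$, assign to horizontal curves the length
$\int f|u|\,dt$. Let $d_f$ be the resulting distance on the universal cover
$\R^n$. The \emph{stable norm} is
$\|h\|_f:=\lim_{t\to\infty}t^{-1}d_f(0,th)$. A point of its unit sphere is a
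\emph{vertex} if its normal cone has nonempty interior. For differentiability
of the stable norm in irrational directions in the Riemannian case, see
\cite{BIK}.

\begin{corollary}\label{cor:stable}
Let $\bar\omega:=(1,\sqrt2,0,\dots,0)\in\R^n$. For every $f$ in a
$C^k$-neighborhood of $\sqrt{1+2U}$, the point $\bar\omega/\|\bar\omega\|_f$ is
a vertex of the unit ball of $\|\cdot\|_f$.
\end{corollary}

\begin{proof}
Write $f^2=1+2U-2V$, so that $V$ is small in $C^k$, and let
$\bar f:=\int_Zf\,d\theta$. Let $\xi$ be a constant covector close to
$d\theta_1$ with $\xi\cdot\bar\omega=\bar f$. Define $b$ by
$e_1+b=(\xi\cdot X_i)_{i\le r}$. Then Theorem~\ref{thm:main} applies, and
\eqref{eq:energy} gives $E(V,b)=1/2$.

Parametrize a closed horizontal curve so that $|u|=f$. Along it,
\[
L_{V,b}+\tfrac12=f|u|-\xi\cdot\dot\gamma .
\]
Its length is therefore at least $\int\xi\cdot\dot\gamma\,dt$. Any horizontal
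curve can be closed by adding a bounded length, so $\|h\|_f\ge\xi\cdot h$ for
all $h\in\R^n$.

The orbits in $Z$ show that $\|\bar\omega\|_f\le\bar f$. Hence every such $\xi$
supports the unit ball at $\bar\omega/\bar f$. These covectors fill a nonempty
open subset of the affine hyperplane $\{\xi\cdot\bar\omega=\bar f\}$, so they
generate a cone with nonempty interior.
\end{proof}

\subsection{Destruction of the torus in class $C^1$}

The restriction $k>1$ in Theorem~\ref{thm:main} cannot be removed, whatever the
value of $N$.

\begin{proposition}\label{prop:C1}
There are smooth potentials $V$, arbitrarily small in $C^1$, such that no
Mather measure of $L_V$ is carried by $Z\times\R^r$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Let $m,q$ be large positive integers with $|m^2-2q^2|=1$, and
set
\[
V:=\frac\delta q\cos(q\theta_2-m\theta_1).
\]
Then $\|V\|_{C^1}\le C\delta$. By Lemma~\ref{lem:torus} and
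\eqref{eq:Eexpansion}, every closed measure carried by $Z\times\R^r$ has action
at least $-\frac12-C\delta^2q^{-2}$.

Now follow the curve $\theta=t\omega$ in $Z$, with control $e_1$, for
$|t|\le\pi q$. Along it,
\[
|q\theta_2-m\theta_1|\le\frac{\pi q}{m+q\sqrt2}\le\frac{\pi}{1+\sqrt2},
\]
so $V\ge\delta/(4q)$. Thus $\int(L_V+\frac12)\,dt\le-\pi\delta/2$. The
endpoints are at distance $O(1/q)$ in $M$. They can be joined by a horizontal
curve whose duration and action tend to zero as $q\to\infty$. For large $q$,
the resulting closed curve has mean action at most $-\frac12-\delta/(5q)$,
which is below the previous bound.
\end{proof}

\begin{remark}
Proposition~\ref{prop:C1} concerns this particular torus. We do not know
whether periodic Mather measures are $C^1$-generic for every sub-Riemannian
Lagrangian. We also do not know whether counterexamples exist in dimension
three or four, or in corank one or two.
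\end{remark}

\appendix
\section{A small-divisor lemma}

The following estimate is classical. The summation of the small divisors is due
to R\"ussmann \cite{Russmann}.

\begin{lemma}\label{lem:divisors}
Let $1<k<2$, and let $g\in C^k(\T^2)$ have zero mean. There are real
trigonometric polynomials $g_j$ and $\varphi_j$, $j\ge0$, such that
$g=\sum_jg_j$ uniformly, $\partial_\omega\varphi_j=g_j$, and
\[
\|g_j\|_\infty+2^{-j}\|\varphi_j\|_\infty+4^{-j}\|\nabla\varphi_j\|_\infty
\le C\,2^{-jk}\|g\|_{C^k}.
\]
\end{lemma}

\begin{proof}
By Jackson's theorem, there are real trigonometric polynomials $G_j$, of degree
at most $2^j$ in each variable, with
$\|g-G_j\|_\infty\le C2^{-jk}\|g\|_{C^k}$. After subtracting constants, we may
assume that they have zero mean. Put $G_{-1}:=0$ and $g_j:=G_j-G_{j-1}$. This
gives the decomposition and the bound on $g_j$.

For $\ell\in\Z^2\setminus\{0\}$ we have $|\ell_1^2-2\ell_2^2|\ge1$, and hence
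$|\ell\cdot\omega|\ge1/(3|\ell|_\infty)$. Consequently, the numbers
$\ell\cdot\omega$ with $|\ell|_\infty\le2^j$, including $0$, are pairwise at
distance at least $2^{-j}/6$. It follows that
\[
\sum_{0<|\ell|_\infty\le2^j}|\ell\cdot\omega|^{-2}
\le2\sum_{m\ge1}\Bigl(\frac{6\cdot2^j}{m}\Bigr)^2\le C\,4^j .
\]
Define $\varphi_j$ by $\widehat\varphi_j(0):=0$ and
$\widehat\varphi_j(\ell):=\widehat g_j(\ell)/(\mathrm i\,\ell\cdot\omega)$ for
$\ell\ne0$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_\ell|\widehat\varphi_j(\ell)|\le C\,2^j\|g_j\|_\infty .
\]
This bounds $\|\varphi_j\|_\infty$. Differentiation costs a further factor
$C2^j$.
\end{proof}

\end{document}
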